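\documentclass[11pt,a4paper]{article}
\usepackage{amssymb,amsmath,amsfonts,amsthm}
\usepackage[margin=27mm]{geometry}

\title{\bf Stochastic parallel translations in the Wasserstein space:\\
arbitrary measures and Lipschitz noise}
\author{Claude}
\date{Autonomous unpublished manuscript}

\def\R{\mathbb{R}}
\def\E{\mathbb{E}}
\def\P{\mathbb{P}}
\def\T{\mathbb{T}}
\def\TT{\bar{\mathbf{T}}}
\def\TH{\widehat{\mathbf{T}}}
\def\bn{\bar{\nabla}}
\def\F{\mathcal{F}}
\def\G{\mathcal{G}}
\def\U{\mathcal{U}}
\def\V{\mathcal{V}}
\def\M{\mathcal{M}}
\def\A{\mathcal{A}}
\def\D{\mathcal{D}}
\def\id{\mathrm{id}}
\def\Lip{\mathrm{Lip}}
\def\Ran{\mathrm{Ran}\,}
\def\eps{\varepsilon}
\def\<{\langle}
\def\>{\rangle}
\let\ra=\rightarrow

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}
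\numberwithin{equation}{section}

\begin{document}
\maketitle

\begin{abstract}
We prove existence and uniqueness of stochastic parallel translations in the Wasserstein space
$\P_2(M)$ over any compact Riemannian manifold. The initial measure is arbitrary, the noise is
infinite dimensional, and the driving vector fields are only Lipschitz, as in the deterministic
theory of Ambrosio and Gigli. The translations are isometries. They are onto if the fields are
$C^{1,\delta}$, or if $M$ is the circle. For the noise on the circle with Fourier weights $k^{-q}$,
they are isomorphisms when $q>3/2$, and this range is optimal.
\end{abstract}

\section{Introduction}\label{sect1}

The description of optimal transport maps by Y. Brenier \cite{Brenier} and R. McCann \cite{McCann}
shows that gradients are the natural velocities of curves of probability measures. F. Otto
\cite{Otto} used them to give the Wasserstein space $\P_2(M)$ a Riemannian structure, and tangent
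spaces at all measures were defined in \cite{AGS}. On the subspace $\P_{2,\infty}(M)$ of smooth
positive densities, J. Lott \cite{Lott} computed the Levi-Civita connection and wrote down the equation
of parallel translations. L. Ambrosio and N. Gigli \cite{AG,Gigli} constructed these translations along
regular curves, namely curves whose velocity has a Lipschitz constant integrable in time; see also
\cite{DingFang}, and \cite{Bertucci} for a different notion. Their theory makes no assumption on the
measures.

\vskip 2mm
Along stochastic curves, the known results require smooth data. H. Ding, S. Fang and X.-D. Li
\cite{DFL} introduced stochastic parallel translations and constructed them on $\P_{2,\infty}(\T)$,
where $\T$ is the circle. They treated smooth noise, and then the noise with Fourier weights $k^{-q}$
for $q>5/2$. A. Martin \cite{Martin} obtained existence and uniqueness on $\P_{2,\infty}(M)$ for every
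closed manifold, with finitely many regular driving fields which may depend on the measure. He also
proved that smooth tangent vectors remain smooth. The first work rests on an explicit formula for the
projection onto the tangent space, and the second on the Hodge decomposition and the Ebin--Marsden
calculus on the diffeomorphism group. These tools are not available at a general measure.

\vskip 2mm
Our purpose is to construct stochastic parallel translations in the generality of the deterministic
theory. Let $\mu$ be {\it any} probability measure on $M$, and let $\mu_t$ be its image under the flow
of an It\^o equation with countably many predictable vector fields $A_0$ and $A=(A_i)_{i\geq1}$. We
assume only that $\|A_0\|_{\Lip}+\|A\|_{\Lip}^2$ is locally integrable in time. The main result,
Theorem \ref{main}, states that every tangent vector at $\mu$ has a unique parallel translation along
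$(\mu_t)$, and that the translation is a linear isometry. It is onto if the fields are $C^{1,\delta}$
(Theorem \ref{onto}), or if $M=\T$ (Theorem \ref{ontoT}). For the noise on $\T$ with weights $c_k$, we
obtain an isomorphism when $\sum k^2c_k^2<\infty$, and we show that this fails when the series diverges
(Theorem \ref{sharp}). The condition $q>5/2$ of \cite{DFL} is thus replaced by the optimal one,
$q>3/2$. In this whole range the finite dimensional approximations converge almost surely, at every
rate $N^{-\beta}$ with $\beta<q-3/2$ (Theorem \ref{rate}). We do not prove surjectivity for merely
Lipschitz fields when $\dim M\geq2$, and we do not study the smoothness of solutions.

\vskip 2mm
The main difficulty is that Lipschitz fields need not be differentiable at any point of the support of
$\mu_t$, and that their stochastic flow need not be Lipschitz. In Section \ref{sect3} we construct a
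substitute for the Jacobian of the flow and show that it carries the tangent space at $\mu$ to the
tangent space at $\mu_t$. In Section \ref{sect4} we deduce an It\^o formula for the orthogonal
projections, with bounded coefficients, and from it the parallel translation. Section \ref{sect5} deals
with the circle, and the Appendix contains two technical proofs.

\vskip 2mm
Several ideas are borrowed. Composing with the flow to obtain an equation in a fixed Hilbert space is
the device of \cite{DFL}. Transporting the ranges of projections $\Pi_t$ by the generator
$[\dot\Pi_t,\Pi_t]$ goes back to T. Kato \cite{Kato}. The derivative of $\Pi_t$ is expressed by the
normal tensor in \cite{Gigli}, and corresponds to the O'Neill tensor in \cite{Martin}. The closure of the
graph of the gradient with respect to a measure comes from \cite{BBS,Zhikov}; see \cite{AAB} for the
action of bi-Lipschitz maps on tangent bundles of measures. The block estimate in the Appendix is
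inspired by the treatment of L\'evy areas in Banach spaces in \cite{LLQ}.

\section{Framework}\label{sect2}

Let $M$ be a connected compact Riemannian manifold of dimension $d$, without boundary, with normalized
volume $dx$. The tangent space at $\nu\in\P_2(M)$ is
\begin{equation*}
\TT_\nu=\overline{\{\nabla\varphi;\ \varphi\in C^\infty(M)\}}^{L^2(\nu)}.
\end{equation*}
We embed $M$ isometrically in $\R^m$. We denote by $Q(x)$ the orthogonal projection onto $T_xM$, by
$\mathrm{II}$ the second fundamental form, and by $\pi$ the nearest point projection, defined near $M$.
The symbol $\nabla$ refers to $M$, while $D$ is the Euclidean gradient or Jacobian matrix. For a
projection $\Pi$ we put $\Pi^\perp=I-\Pi$.

\vskip 2mm
On a filtered probability space $(\Omega,\F_t,\mathbf P)$ satisfying the usual conditions, let
$(B^i)_{i\geq1}$ be independent $(\F_t)$-Brownian motions, and let $B^0_t=t$. Let $A_i(t,\omega,x)$,
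$i\geq0$, be predictable vector fields on $M$. We view $A=(A_i)_{i\geq1}$ as a map from $M$ to
$\ell^2(\R^m)$. Writing $\|\cdot\|_{\Lip}$ for the sum of the uniform norm and the Lipschitz constant,
we assume that
\begin{equation}\label{L}\tag{L}
\int_0^T\bigl(\|A_0(t)\|_{\Lip}+\|A(t)\|^2_{\Lip}\bigr)\,dt<+\infty\quad\hbox{a.s., for all }T>0.
\end{equation}
We say that (H) holds if this is true with the norm of $C^{1,\delta}$ in place of $\|\cdot\|_{\Lip}$,
for some $\delta\in(0,1]$. The It\^o equation on $M$ with coefficients $A_i$ is
\begin{equation}\label{sde}
dX_t=\sum_{i\geq0}a_i(t,X_t)\,dB^i_t,\qquad X_0(x)=x\in M,
\end{equation}
where $a_i=A_i$ for $i\geq1$ and $a_0=A_0+\frac12\sum_{i\geq1}\mathrm{II}(A_i,A_i)$. We extend $a_i$ to
$\R^m$ as $\chi\cdot a_i\circ\pi$, with $\chi$ a smooth cut-off equal to $1$ near $M$. It is classical
that \eqref{sde} has a unique solution, which stays in $M$ and has a version continuous in $(t,x)$; see
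\cite{Kunita}.

\begin{definition}
For $\mu\in\P_2(M)$, the process $\mu_t=(X_t)_\#\mu$ is called a stochastic regular curve.
\end{definition}

The geometric case is that of gradients $A_i=\nabla\phi_i$, although the proofs do not use this. It
contains the Stratonovich equations $dX_t=\sum_{i=0}^N\nabla\phi_i(X_t)\circ dB^i_t$ with smooth
$\phi_i$, whose It\^o drift is the gradient of $\phi_0+\frac14\sum_{i\geq1}|\nabla\phi_i|^2$. Since the
coefficients may be random, it also contains McKean--Vlasov equations, for which
$A_i(t,x)=\nabla\Phi_i(x,\mu_t)$. When $A=0$, \eqref{L} is the Lipschitz condition of \cite{AG,Gigli}.

\vskip 2mm
Fix $\mu$ and let $H=L^2(\mu;\R^m)$, with inner product $\<\cdot,\cdot\>$ and norm $\|\cdot\|$. The map
$U_tv=v\circ X_t$ is an isometry from $L^2(\mu_t;\R^m)$ into $H$. Put
\begin{equation*}
H_t=U_t\TT_{\mu_t},\qquad \Pi_t=\hbox{the orthogonal projection of $H$ onto }H_t.
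\end{equation*}
For $\varphi\in C^\infty(M)$, $\nabla\varphi(X_t)$ is an It\^o process in $H$. For continuous $H$-valued
semimartingales $h,f$, we write $\int\<h,\circ df\>=\int\<h,df\>+\frac12[h,f]$, where $[h,f]$ is the
scalar covariation. We refer to \cite{DZ,Metivier} for stochastic calculus in Hilbert spaces.

\begin{definition}\label{defpar}
A process $(Y_t)_{t\geq0}$ is parallel along $(\mu_t)$ if almost surely $Y_t\in\TT_{\mu_t}$ for all $t$,
if $f_t=Y_t\circ X_t$ is a continuous semimartingale in $H$, and if
\begin{equation}\label{par}
\int_0^t\<\nabla\varphi(X_s),\circ df_s\>=0,\qquad t\geq0,\quad\varphi\in C^\infty(M).
\end{equation}
\end{definition}

For the smooth Stratonovich equation above, the product rule shows that \eqref{par} is equivalent to
\begin{equation*}
\circ d_t\int_M\nabla\varphi\cdot Y_t\,d\mu_t
=\sum_{i=0}^N\Bigl(\int_M\nabla_{\nabla\phi_i}\nabla\varphi\cdot Y_t\,d\mu_t\Bigr)\circ dB^i_t.
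\end{equation*}
This is the weak form of the equation $\circ d_tY_t=-\sum_i\bn_{V_{\phi_i}}Y_t\circ dB^i_t$ of
\cite[Section 5]{DFL}. In that notation, $V_\phi$ is $\nabla\phi$ seen as a vector field on $\P_2(M)$,
and $\bn$ is Lott's connection.

\vskip 2mm
\noindent{\bf Normalization.} Let $\kappa_t=1+\|A_0(t)\|_{\Lip}+\|A(t)\|_{\Lip}^2$ and let $\tau$ be the
inverse of $t\mapsto\int_0^t\kappa_r\,dr$. By L\'evy's theorem, the processes
$\int_0^{\tau_s}\sqrt{\kappa_r}\,dB^i_r$, $i\geq1$, are independent Brownian motions in the filtration
$(\F_{\tau_s})$. The process $X_{\tau_s}$ solves the equation driven by them with coefficients
$A_0/\kappa$ and $A/\sqrt\kappa$, taken at time $\tau_s$. Definition \ref{defpar} is invariant under
this time change. {\it We therefore assume from now on that $\|A_0(t)\|_{\Lip}$ and $\|A(t)\|_{\Lip}$
are bounded by a deterministic constant.} Under (H) we do the same with the $C^{1,\delta}$ norms.

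\vskip 2mm
We always take jointly measurable versions of processes depending on $x$. Constants $C$ are
deterministic and may depend on a time horizon $T$. We say that a random quantity is $O(r)$ if, for
every $p<\infty$, its norm is bounded in $L^p(\Omega)$ by $C_p\,r$, uniformly in the parameters.

\section{Tangent spaces along stochastic regular curves}\label{sect3}

For $\nu\in\P_2(M)$, let $\TH_\nu$ be the closure of $\{Du;\ u\in C^1(\R^m)\}$ in $L^2(\nu;\R^m)$. Then
\begin{equation}\label{split}
\TH_\nu=\TT_\nu\oplus\{Q^\perp v;\ v\in L^2(\nu;\R^m)\}.
\end{equation}
Indeed, on $M$ we have $Q\,Du=\nabla(u|_M)$ and $\nabla\varphi=D(\varphi\circ\pi)$, and a smooth normal
field $\eta$ is the gradient of $z\mapsto\eta(\pi z)\cdot(z-\pi z)$.

\vskip 2mm
Let $\G_p(\nu)$ be the closure of $\{(u,Du);\ u\in C^1(\R^m)\}$ in $L^p(\nu;\R\times\R^m)$. It is a
closed linear subspace, hence weakly closed. In general it is not a graph. For an $\R^m$-valued map $Y$
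and a matrix field $J$, we write $(Y,J)\in\G_p(\nu)^m$ if each component of $Y$, paired with the
corresponding row of $J$, belongs to $\G_p(\nu)$. By dominated convergence along a subsequence we have
the chain rule
\begin{equation}\label{chain}
(Y,J)\in\G_p(\nu)^m,\quad u\in C^1_c(\R^m)\quad\Longrightarrow\quad\bigl(u(Y),J^TDu(Y)\bigr)\in\G_p(\nu).
\end{equation}
As $M$ is compact, compactly supported $u$ suffice in the definitions of $\TH_\nu$ and $\G_p(\nu)$. We
begin with a deterministic result.

\begin{proposition}\label{det}
Let $X:M\ra M$ and $Z:M\ra\R^m$ be Borel maps with $Z\circ X=\id$ $\mu$-a.e., and let $\nu=X_\#\mu$.
Suppose that $(X,J)\in\G_4(\mu)^m$ and $(Z,L)\in\G_4(\nu)^m$, and that $G=(J^T)^{-1}$ exists $\mu$-a.e.
and belongs to $L^4(\mu)$. Then
\begin{equation*}
\{v\circ X;\ v\in\TH_\nu\}=\overline{\{G\,Du;\ u\in C^1_c(\R^m)\}}^{H}.
\end{equation*}
\end{proposition}

\begin{proof}
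Let $u\in C_c^1$. By \eqref{chain}, $J^TDu(X)$ is the limit in $L^4(\mu)$ of gradients $Du_n$. Hence
$Du(X)=\lim G\,Du_n$ in $H$, which proves the inclusion from left to right.

For the converse, note that $Z_\#\nu=\mu$ and $X\circ Z=\id$ $\nu$-a.e. Take $Y_n\in C^1_c(\R^m;\R^m)$
with $(Y_n,DY_n)\ra(X,J)$ in $L^4(\mu)$. By \eqref{chain}, $(Y_n(Z),DY_n(Z)L)\in\G_4(\nu)^m$, and this
pair converges to $(\id,J(Z)L)$ in $L^2(\nu)$. Subtracting it from $(\id,I)$ gives
\begin{equation*}
(0,E)\in\G_2(\nu)^m,\qquad\hbox{where }E=I-J(Z)L.
\end{equation*}
If $(0,\eta)\in\G_2(\nu)$ and $b\in C^1$, then $(0,b\eta)\in\G_2(\nu)$, because
$D(bu_n)=b\,Du_n+u_n\,Db$. By bounded almost everywhere approximation, the same holds for every bounded
Borel function $b$. Applying this to the rows of $E$, we get $E^T\xi\in\TH_\nu$ for every bounded Borel
map $\xi:M\ra\R^m$.

Now let $u\in C^1_c$ and $\xi=(G\,Du)\circ Z$. Since $J^TG=I$,
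\begin{equation*}
\xi=L^TDu(Z)+E^T\xi.
\end{equation*}
The first term on the right is in $\TH_\nu$ by \eqref{chain}. The second term is therefore in
$L^2(\nu)$, so it is the $L^2$ limit of $E^T(\xi\mathbf 1_{|\xi|\leq r})\in\TH_\nu$ as $r\ra\infty$.
Thus $\xi\in\TH_\nu$, and $\xi\circ X=G\,Du$.
\end{proof}

To apply this to $X_t$, we need smooth approximations of the flow and of its inverse. The next lemma is
proved in the Appendix.

\begin{lemma}\label{reg}
For $\eps\in(0,1]$ there are smooth random maps $X^\eps_t,Z^\eps_t:\R^m\ra\R^m$, adapted and continuous
in $t$ together with their derivatives, such that, uniformly in $x\in M$,
\begin{align}
\sup_{t\leq T}\bigl(\eps^{-1}|X^\eps_t(x)-X_t(x)|+|DX^\eps_t(x)|\bigr)&=O(1),\label{regX}\\
\sup_{t\leq T}\bigl(\eps^{-1}|Z^\eps_t(X_t(x))-x|+|DZ^\eps_t(X_t(x))|\bigr)&=O(1).\label{regZ}
\end{align}
\end{lemma}

Let $a_i^\eps$ be the convolution of $a_i$ with a standard mollifier on $\R^m$. Then
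$\sum_{i\geq0}|Da_i^\eps|^2\leq C$. Along some sequence $\eps_n\ra0$, the predictable fields
$\bigl(Da_i^{\eps_n}(t,X_t(x))\bigr)_{i\geq0}$ converge weakly in
$L^2(\mathbf P\otimes e^{-t}dt\otimes\mu;\ell^2)$. We fix such a limit $(S_i(t,x))_{i\geq0}$. After
modification on a null set,
\begin{equation}\label{S}
\sum_{i\geq0}|S_i(t,x)|^2\leq C.
\end{equation}
Under (H) we simply have $S_i=Da_i(t,X_t)$. In general the limit may depend on the sequence, and any
choice will do. For each $x$, define matrices $J_t(x)$ and $G_t(x)$ by $J_0=G_0=I$ and
\begin{equation}\label{JG}
dJ_t=\sum_{i\geq0}S_iJ_t\,dB^i_t,\qquad
dG_t=-\sum_{i\geq0}S_i^TG_t\,dB^i_t+\sum_{i\geq1}(S_i^T)^2G_t\,dt.
\end{equation}
By It\^o's formula $J_t^TG_t=I$, and by \eqref{S}, $\sup_{t\leq T}(|J_t(x)|+|G_t(x)|)=O(1)$. In
particular, $J$ and $G$ are almost surely continuous paths in $L^4(\mu)$.

\begin{proposition}\label{jac}
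Almost surely, $(X_t,J_t)\in\G_4(\mu)^m$ for all $t\geq0$.
\end{proposition}

\begin{proof}
Fix $T$. We work in the space $L^4(\mathbf P\otimes dt\otimes\mu)$ of predictable fields on $[0,T]$. Let
$\mathbb G$ be the set of pairs $(Y,F)$ such that $(Y_t,F_t)\in\G_4(\mu)^m$ for almost all $(\omega,t)$.
It is a closed, hence weakly closed, linear subspace. Call $F$ admissible if $(X,F)\in\mathbb G$.
Admissible fields form a closed set. This set is not empty: by \eqref{regX}, it contains any weak limit
point of $DX^\eps$ as $\eps\ra0$.

Let $F$ be admissible. By \eqref{chain}, $(a_i^\eps(X),Da_i^\eps(X)F)\in\mathbb G$. The fields
$Da_i^{\eps_n}(X)$ are uniformly bounded and converge weakly to $S_i$, so
$Da_i^{\eps_n}(X)F\ra S_iF$ weakly in $L^4$. Hence $(a_i(X),S_iF)\in\mathbb G$ for every $i\geq0$. Put
$\Psi(F)_t=I+\sum_{i\geq0}\int_0^tS_iF\,dB^i$. Then
\begin{equation*}
\bigl(X_t,\Psi(F)_t\bigr)=(\id,I)+\sum_{i\geq0}\int_0^t\bigl(a_i(s,X_s),S_iF_s\bigr)\,dB^i_s.
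\end{equation*}
The space $\G_4(\mu)^m$ is the intersection of the kernels of countably many linear forms given by
elements of $L^{4/3}(\mu)$. By the stochastic Fubini theorem, each of these forms vanishes almost surely
on the right hand side. Therefore $\Psi(F)$ is admissible.

By \eqref{S} and the Burkholder inequality,
\begin{equation*}
\E\int_M|\Psi(F)_t-\Psi(F')_t|^4\,d\mu\leq C\int_0^t\E\int_M|F_s-F'_s|^4\,d\mu\,ds.
\end{equation*}
So the iterates $\Psi^n(F)$ converge to the fixed point $J$, which is thus admissible. Continuity of
$t\mapsto(X_t,J_t)$ in $L^4(\mu)$ gives the statement for all $t$.
\end{proof}

\begin{theorem}\label{tangent}
Almost surely, for all $t\geq0$, $U_t$ is onto $H$ and
\begin{equation*}
U_t\TH_{\mu_t}=\overline{\{G_t\,Du;\ u\in C^1_c(\R^m)\}}^{H}.
\end{equation*}
\end{theorem}

\begin{proof}
Let $\ell_\eps(x)$ be the left hand side of \eqref{regZ}. By Fatou's lemma, for almost every $\omega$
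there is a sequence $\eps_n'\ra0$ along which $\int\ell_\eps^4\,d\mu$ is bounded. Fix such an $\omega$
and any $t\leq T$. Then $Z^{\eps_n'}_t\circ X_t\ra\id$ in $L^4(\mu)$. Hence $Z_t^{\eps_n'}$ converges in
$L^4(\mu_t)$ to a map $Z$ with $Z\circ X_t=\id$ $\mu$-a.e. In particular $U_t$ is onto. The sequence
$DZ_t^{\eps_n'}$ is bounded in $L^4(\mu_t)$, and any weak limit point $L$ satisfies
$(Z,L)\in\G_4(\mu_t)^m$. Propositions \ref{det} and \ref{jac} now give the result.
\end{proof}

\section{Stochastic parallel translations}\label{sect4}

Stochastic integrals in the space of bounded operators are not available here, so we differentiate
projections in the strong sense.

\begin{definition}\label{defreg}
An adapted process $(\Pi_t)$ of orthogonal projections on a separable Hilbert space is regular if there
are strongly predictable self-adjoint operators $\Lambda_i(t)$, $i\geq0$, such that for every vector $h$
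\begin{equation*}
d(\Pi_th)=\sum_{i\geq0}\Lambda_i(t)h\,dB^i_t,\qquad\sum_{i\geq0}\|\Lambda_i(t)h\|^2\leq C\|h\|^2.
\end{equation*}
\end{definition}

For such a process, $\Gamma=\sum_{i\geq1}\Lambda_i^2$ converges strongly and is bounded. If
$df=\sum_{i\geq0}\sigma_i\,dB^i$ is an It\^o process, It\^o's formula for $\<f_t,\Pi_th\>$ gives
\begin{equation}\label{prod}
d(\Pi f)=\sum_{i\geq0}(\Lambda_if+\Pi\sigma_i)\,dB^i+\sum_{i\geq1}\Lambda_i\sigma_i\,dt.
\end{equation}
Taking $f=\Pi h$, we get for almost all $(\omega,t)$
\begin{equation}\label{alg}
\Lambda_i=\Lambda_i\Pi+\Pi\Lambda_i\quad(i\geq1),\qquad\Lambda_0=\Lambda_0\Pi+\Pi\Lambda_0+\Gamma.
\end{equation}
Thus $\Lambda_i$ exchanges the range and the kernel of $\Pi$ for $i\geq1$, $\Gamma$ commutes with $\Pi$,
and $\Pi\Lambda_0\Pi=-\Gamma\Pi$, $\Pi^\perp\Lambda_0\Pi^\perp=\Gamma\Pi^\perp$.

\begin{proposition}\label{ito}
The projection $P_t$ onto $U_t\TH_{\mu_t}$ is regular. Let $S_i$ act on $H$ by multiplication, and put
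\begin{equation}\label{N}
N_i=-P^\perp S_i^TP\quad(i\geq1),\qquad
N_0=-P^\perp S_0^TP+\sum_{i\geq1}P^\perp S_i^TP^\perp S_i^TP.
\end{equation}
Then the coefficients of $P$ are
\begin{equation}\label{coef}
\hat\Lambda_i=N_i+N_i^*\quad(i\geq1),\qquad
\hat\Lambda_0=N_0+N_0^*+\sum_{i\geq1}(N_iN_i^*-N_i^*N_i).
\end{equation}
The projection $\Pi_t$ onto $H_t$ is also regular.
\end{proposition}

\begin{proof}
Take a sequence in $C^1_c(\R^m)$ whose gradients are uniformly dense, on $M$, in the set of all such
gradients. Extract a family $(u_j)$ whose gradients are linearly independent in $H$ and have the same
linear span there. Define $V_t:\R^n\ra H$ by $V_t\alpha=G_t\sum_{j\leq n}\alpha_jDu_j$. It is injective,
and \eqref{JG} reads $dV=\sum_{i\geq0}C_iV\,dB^i$, with $C_i=-S_i^T$ for $i\geq1$ and
$C_0=-S_0^T+\sum_{i\geq1}C_i^2$.

The projection $P^n=V(V^*V)^{-1}V^*$ is a smooth function of the injective map $V\in H^n$. So it is an
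It\^o process in the space of self-adjoint Hilbert--Schmidt operators. Its coefficients $\Lambda^n_i$
satisfy \eqref{alg}. Differentiating $P^nV=V$ gives
\begin{equation*}
\Lambda^n_iP^n=(P^n)^\perp C_iP^n\quad(i\geq1),\qquad
\Lambda^n_0P^n=(P^n)^\perp C_0P^n-\sum_{i\geq1}\Lambda^n_iC_iP^n.
\end{equation*}
Let $N^n_i$ be given by \eqref{N} with $P^n$ in place of $P$. The first relation and \eqref{alg} yield
$\Lambda_i^n=N^n_i+N_i^{n*}$. The second then becomes
$\Lambda^n_0P^n=N_0^n-\sum_{i\geq1}N_i^{n*}N^n_i$, while \eqref{alg} gives
$(P^n)^\perp\Lambda_0^n(P^n)^\perp=\sum_{i\geq1}N_i^nN_i^{n*}$. Hence \eqref{coef} holds for $P^n$.

By \eqref{S}, for $h,g_i\in H$,
\begin{equation*}
\sum_i\|S_ih\|^2\leq C\|h\|^2,\qquad\Bigl\|\sum_iS_ig_i\Bigr\|^2\leq C\sum_i\|g_i\|^2,
\end{equation*}
and likewise for $S_i^T$. Therefore $\sum_{i\geq0}\|\Lambda_i^nh\|^2\leq C\|h\|^2$, with $C$
independent of $n$. By Theorem \ref{tangent}, almost surely $P^n_t\ra P_t$ strongly for all $t$. The
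same two bounds and dominated convergence give
$\sum_{i\geq0}\|(\Lambda_i^n-\hat\Lambda_i)h\|^2\ra0$. The integrals in the equation of $P^n_th$ thus
converge in probability, locally uniformly in $t$. This proves the first assertion.

By \eqref{split} and the surjectivity of $U_t$,
\begin{equation}\label{PiP}
\Pi_t=P_t-Q^\perp(X_t).
\end{equation}
By It\^o's formula, $Q^\perp(X_t(x))$ has symmetric matrix coefficients whose squared norms have a
bounded sum. So $\Pi$ is regular.
\end{proof}

In the next two propositions, $\Pi$ is any regular process of projections. Put
$K_i=\Lambda_i\Pi-\Pi\Lambda_i$ for $i\geq0$, and consider the linear equation
\begin{equation}\label{K}
df_t=\sum_{i\geq0}K_i(t)f_t\,dB^i_t-\frac12\Gamma(t)f_t\,dt.
\end{equation}
Since $\sum_{i\geq0}\|K_ih\|^2+\|\Gamma h\|^2\leq C\|h\|^2$, Picard iteration gives a unique solution
for each initial value.

\begin{proposition}\label{kato}
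There is an adapted, strongly continuous process of linear isometries $\U_t$ such that $\U_th$ is the
solution of \eqref{K} starting from $h$. Almost surely, $\Pi_t\U_t=\U_t\Pi_0$ for all $t$.
\end{proposition}

\begin{proof}
The $K_i$ are skew-adjoint, and $\|K_ih\|=\|\Lambda_ih\|$ for $i\geq1$ by \eqref{alg}. It\^o's formula
gives $d\|f_t\|^2=0$. Solve \eqref{K} for $h$ in a countable dense $\mathbb Q$-linear subspace. Outside
one null set, $h\mapsto f_t$ is $\mathbb Q$-linear and isometric for all $t$, and it extends to the
required $\U_t$.

From \eqref{alg} we have $\Lambda_i+\Pi K_i=K_i\Pi$ for $i\geq1$, and
\begin{equation*}
\sum_{i\geq1}\Lambda_iK_i=\Gamma(\Pi-\Pi^\perp),\qquad
\Lambda_0+\Pi K_0-K_0\Pi=\Gamma(\Pi^\perp-\Pi).
\end{equation*}
Inserting these in \eqref{prod}, we see that $\Pi f$ solves \eqref{K} whenever $f$ does. Uniqueness
gives the last assertion.
\end{proof}

\begin{proposition}\label{char}
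Let $f$ be a continuous semimartingale with $f_t\in\Ran\Pi_t$ for all $t$.

(i) If $f$ solves \eqref{K}, then $\int\<g,\circ df\>=0$ for every It\^o process $g$ with
$g_t\in\Ran\Pi_t$.

(ii) Let $(g^n)$ be a sequence of such It\^o processes, with $(g^n_t)_n$ total in $\Ran\Pi_t$ for all
$t$. If $\int\<g^n,\circ df\>=0$ for all $n$, then $f$ solves \eqref{K}.
\end{proposition}

\begin{proof}
Since $\Pi f=f$, we have $K_if=\Lambda_if\in\ker\Pi$ for $i\geq1$, and
$K_0f=(\Lambda_0+\Gamma)f\in\ker\Pi$. If $dg=\sum_i\eta_i\,dB^i$ and $\Pi g=g$, then \eqref{prod} gives
$\Pi^\perp\eta_i=\Lambda_ig$ for $i\geq1$. Consequently
\begin{equation}\label{br}
\sum_{i\geq1}\<\eta_i,\Lambda_if\>=\<g,\Gamma f\>.
\end{equation}
If $f$ solves \eqref{K}, then $\<g,df\>=-\frac12\<g,\Gamma f\>\,dt$, and \eqref{br} proves (i).

For (ii), write $f=f_0+\M+\A$, with $\M$ a continuous local martingale and $\A$ continuous of finite
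variation. The martingale part of the hypothesis is $\int\<g^n,d\M\>=0$. The bracket of
$\int\<g,d\M\>$ is $\int\<q_tg_t,g_t\>\,d\<\M\>_t$, where $q_t\geq0$ is the covariance operator of $\M$
relative to its scalar bracket $\<\M\>$. Hence $q_t$ vanishes on $\Ran\Pi_t$, $d\<\M\>$-almost
everywhere, and
\begin{equation}\label{kill}
\int\<g,d\M\>=0\quad\hbox{for every locally bounded predictable $g$ with }g_t\in\Ran\Pi_t.
\end{equation}
For a fixed vector $h$ we have $\<f_t,\Pi_t^\perp h\>=0$. The martingale part of this identity is
$\<\Pi^\perp h,d\M\>=\sum_{i\geq1}\<h,\Lambda_if\>\,dB^i$. Adding \eqref{kill} with $g=\Pi h$, we get
$d\M=\sum_{i\geq1}\Lambda_if\,dB^i$. By \eqref{br}, the finite variation parts of the two identities
are now
\begin{equation*}
\<g^n,d\A\>=-\tfrac12\<g^n,\Gamma f\>\,dt,\qquad
\<\Pi^\perp h,d\A\>=\<h,(\Lambda_0+\Gamma)f\>\,dt.
\end{equation*}
Take densities with respect to $dt+d|\A|$, and let $h$ run through a countable dense set. We obtain
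$\Pi\,d\A=-\frac12\Gamma f\,dt$ and $\Pi^\perp d\A=K_0f\,dt$, which is \eqref{K}.
\end{proof}

We can now state the main result.

\begin{theorem}\label{main}
Let $\mu\in\P_2(M)$ be arbitrary, and assume \eqref{L}. For every $v\in\TT_\mu$ there is a process
$(Y_t)_{t\geq0}$ parallel along $(\mu_t)$ with $Y_0=v$, unique up to indistinguishability. It is given by
$Y_t=/\!/_t\,v$, where almost surely, for all $t\geq0$,
\begin{equation*}
/\!/_t:\TT_\mu\ra\TT_{\mu_t}
\end{equation*}
is a linear isometry. In particular $\int_M|Y_t|^2\,d\mu_t=\int_M|v|^2\,d\mu$. The process
$Y_t\circ X_t$ is the solution of the linear equation \eqref{K} in $L^2(\mu;\R^m)$.
\end{theorem}

\begin{proof}
The projection $\Pi_t$ onto $H_t$ is regular by Proposition \ref{ito}. By Proposition \ref{kato}, $\U_t$
maps $H_0=\TT_\mu$ isometrically into $H_t$. Put $/\!/_t=U_t^{-1}\U_t$ on $\TT_\mu$. Then $/\!/_t\,v$ is
parallel by Proposition \ref{char}(i). For uniqueness, apply Proposition \ref{char}(ii) with
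$g^n=\nabla\varphi_n(X)$, where the smooth functions $\varphi_n$ are dense in $C^1(M)$.
\end{proof}

\begin{remark}
{\rm Definition \ref{defpar} does not involve the $S_i$, so neither does $/\!/_t$. If the $A_i$ are
gradients, $/\!/_t$ depends only on the process $(\mu_t)$ and on $B$. Indeed, the It\^o decompositions of
the processes $\int\varphi\,d\mu_t$ determine first $A_i(t)\in\TT_{\mu_t}$ for $i\geq1$, and then
$A_0(t)\in\TT_{\mu_t}$, for almost all $(\omega,t)$. By pathwise uniqueness, they determine $X(x)$ for
$\mu$-almost all $x$.}
\end{remark}

An isometry between infinite dimensional spaces need not be onto, and \eqref{K} cannot simply be run
backwards, because its coefficients depend on the past. Under (H) we prove surjectivity by approximating
$\U_t$ in operator norm.

\begin{theorem}\label{onto}
Let $\mu\in\P_2(M)$ be arbitrary, and assume {\rm(H)}. Then almost surely, for all $t\geq0$, $/\!/_t$ is
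an isometric isomorphism from $\TT_\mu$ onto $\TT_{\mu_t}$.
\end{theorem}

\begin{proof}
By Proposition \ref{scheme} in the Appendix, $\U_t$ is unitary on $H$ for all $t$. Since
$\Pi_t\U_t=\U_t\Pi_0$, it maps $H_0$ onto $H_t$.
\end{proof}

\section{The case of $\P_2(\T)$}\label{sect5}

Let $\T=\R/2\pi\mathbb Z$ be embedded as the unit circle, with unit tangent $\mathbf e$. We identify a
vector field $v\mathbf e$ with the function $v$. Since $\mathbf e(X)\cdot\circ d\mathbf e(X)=0$,
Condition \eqref{par} becomes
\begin{equation*}
\int_0^t\<\varphi'(X_s),\circ df_s\>=0,
\end{equation*}
for the semimartingale $f_t=Y_t\circ X_t$ in the scalar space $L^2(\mu)$. In this section $H_t$ is a
subspace of $L^2(\mu)$, and $\Pi_t$ is the corresponding projection. It is obtained from the former
projection by multiplying on both sides by $\mathbf e(X_t)$, so it is regular by the product rule.
Propositions \ref{kato} and \ref{char} apply, and $f$ solves \eqref{K} in $L^2(\mu)$.

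A function $w\in L^2(\nu)$ is orthogonal to $\TT_\nu$ if and only if $w\nu$ is a multiple of $dx$. Hence
$\Pi_t^\perp$ has rank at most one.

\begin{theorem}\label{ontoT}
Let $\mu\in\P_2(\T)$ be arbitrary, and assume \eqref{L}. Then almost surely, for all $t\geq0$, $/\!/_t$
is an isometric isomorphism from $\TT_\mu$ onto $\TT_{\mu_t}$.
\end{theorem}

\begin{proof}
We have $K_i=\Pi^\perp\Lambda_i\Pi-\Pi\Lambda_i\Pi^\perp$. As $\Pi^\perp$ has rank at most one, the
Hilbert--Schmidt norms satisfy
\begin{equation*}
\sum_{i\geq0}\|K_i\|_{HS}^2\leq2\sum_{i\geq0}\|\Lambda_i\Pi^\perp\|^2_{HS}\leq C,\qquad
\|\Gamma\|_{HS}\leq\mathrm{tr}\,\Gamma=\sum_{i\geq1}\|K_i\|^2_{HS}\leq C.
\end{equation*}
By \eqref{K}, $\U_t-I$ is then an It\^o process in the space of Hilbert--Schmidt operators. Since $\U_t$
is injective, it is onto by the Fredholm alternative. We conclude as in Theorem \ref{onto}.
\end{proof}

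We turn to the rotation invariant noise. For $\sum c_k^2<\infty$, consider
\begin{equation}\label{four}
dX_t=\sum_{k\geq1}c_k\bigl(\cos(kX_t)\,dB^{2k-1}_t+\sin(kX_t)\,dB^{2k}_t\bigr).
\end{equation}
The case studied in \cite{DFL} is $c_k=k^{-q}$ with $q>5/2$. We call {\it monotone flow} a jointly
measurable family of solutions with $X_0(x)=x$ such that, for all $t$, the lift of $X_t$ to $\R$ is
nondecreasing and $X_t(x+2\pi)=X_t(x)+2\pi$. Such flows exist beyond Condition \eqref{L}; an example is
Malliavin's canonical Brownian motion, for which $c_k\sim k^{-3/2}$ \cite{Malliavin,AR,Fang}. Definition
\ref{defpar} makes sense for any monotone flow.

\begin{theorem}\label{sharp}
(i) If $\sum k^2c_k^2<\infty$, then for every $\mu\in\P_2(\T)$ the parallel translation along $(\mu_t)$
exists, is unique, and is an isometric isomorphism at all times.

(ii) Suppose $\sum k^2c_k^2=\infty$. Let $X$ be a monotone flow solving \eqref{four}, and let $\mu=dx$.
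Almost surely, for all $t>0$, $\mu_t$ is singular and $\TT_{\mu_t}=L^2(\mu_t)$. Every parallel process
satisfies $\int Y_t\,d\mu_t=0$. Thus the unit vector $1\in\TT_{\mu_t}$ is orthogonal to all parallel
processes, and no parallel translation is onto.

In particular, for $c_k=k^{-q}$ the optimal condition is $q>3/2$.
\end{theorem}

\begin{proof}
In case (i), \eqref{L} holds, and Theorems \ref{main} and \ref{ontoT} apply.

For (ii), let $\zeta_t=X_t(x+\eps)-X_t(x)$. This is a martingale with values in $[0,2\pi]$, absorbed at
$0$, and
\begin{equation*}
d\<\zeta\>_t=\gamma(\zeta_t)\,dt,\qquad\gamma(z)=4\sum_{k\geq1}c_k^2\sin^2(kz/2).
\end{equation*}
By Fatou's lemma, $\gamma(z)/z^2\ra\infty$ as $z\ra0$. Given $\lambda>0$, choose $r>0$ with
$\gamma(z)\geq\lambda z^2$ on $[0,r]$. Let $\eps<r$, and let $\tau$ be the hitting time of $r$, so that
$\mathbf P(\tau<\infty)\leq\eps/r$. By It\^o's formula, $e^{\lambda t/8}\sqrt{\zeta_t}$ stopped at $\tau$
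is a supermartingale. Using the Cauchy--Schwarz inequality on $\{\tau\leq s\}$, we get
\begin{equation*}
\E\sqrt{\zeta_s/\eps}\leq e^{-\lambda s/8}+\sqrt{\eps/r}.
\end{equation*}
So for $s>0$ the left hand side tends to $0$ with $\eps$, uniformly in $x$. By the maximal inequality for
the supermartingale $\sqrt\zeta$, $\sup_{t\geq s}\zeta_t/\eps\ra0$ in measure on $\Omega\times\T$, hence
almost everywhere along a sequence of $\eps$. Monotone functions are differentiable almost everywhere.
It follows that almost surely, for all $t>0$, $X_t'=0$ almost everywhere. The image under $X_t$ of
$\{X_t'=0\}$ is Lebesgue negligible and carries $\mu_t$. Hence $\mu_t$ is singular, and
$\TT_{\mu_t}=L^2(\mu_t)$.

Let $Y$ be parallel, and write $f=f_0+\M+\A$ as before. For $t>0$, $H_t$ contains all bounded Borel
functions of $X_t$. The proof of \eqref{kill} uses only the totality of the functions $\varphi'(X_t)$ in
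$H_t$, so it remains valid. It gives $\int\<1,d\M\>=0$ and $\int\<(\varphi''A_i)(X),d\M\>=0$ for all
$i\geq1$. Therefore
\begin{equation*}
[\varphi'(X),f]=\sum_{i\geq1}\Bigl[B^i,\int\<(\varphi''A_i)(X),d\M\>\Bigr]=0.
\end{equation*}
Condition \eqref{par} now gives $\<\varphi'(X),d\A\>=0$ for all $\varphi$, and by totality
$\<1,d\A\>=0$. Hence $\int Y_t\,d\mu_t=\<1,f_t\>=\int Y_0\,dx=0$.
\end{proof}

Finally, let $X^N$ solve \eqref{four} with the sum restricted to $k\leq N$. Let $f^N$ and $f$ be the
parallel translations of the same vector $v\in\TT_\mu$, composed with $X^N$ and $X$ respectively. For
$q>5/2$, almost sure convergence at rates $N^{-\beta}$, $\beta<1/2$, was obtained in \cite{DFL}.

\begin{theorem}\label{rate}
Let $c_k=k^{-q}$ with $q>3/2$, and let $\mu=\rho\,dx$ with $\int dx/\rho<\infty$. For all $p<\infty$,
\begin{equation*}
\E\Bigl(\sup_{t\leq1}\|f^N_t-f_t\|^p\Bigr)\leq C_p\,N^{-p(q-3/2)}\,\|v\|^p.
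\end{equation*}
Consequently $N^\beta\sup_{t\leq1}\|f_t^N-f_t\|\ra0$ almost surely, for every $\beta<q-3/2$.
\end{theorem}

\begin{proof}
The field $A$ is $C^{1,\delta}$ for $\delta<\min(1,q-3/2)$, so $X_t$ is a $C^1$ diffeomorphism
\cite[Section 4.6]{Kunita}. Put $s_i=A_i'(X_t)$ and $w_t=X_t'/\rho$. Then
$dX'_t=\sum_{i\geq1}s_iX'_t\,dB^i$ and $\sum s_i^2=\sum k^{2-2q}<\infty$. The function $w_t$ belongs to
$L^2(\mu)$ and is orthogonal to $H_t$, and $\|w_t\|\geq\int w_t\,d\mu=1$. So $\Pi_t^\perp=\Phi(w_t)$,
where $\Phi(w)=w\otimes w/\|w\|^2$. With $n=w/\|w\|$, It\^o's formula and homogeneity give
\begin{equation*}
\Lambda_i=-\Phi'(n)[s_in]\quad(i\geq1),\qquad\Lambda_0=-\frac12\sum_{i\geq1}\Phi''(n)[s_in,s_in].
\end{equation*}
The same holds for $X^N$, with $s_i^N=0$ for $i>2N$. The maps $\Phi,\Phi',\Phi''$ are bounded and
Lipschitz on the unit sphere, $\|n-n^N\|\leq2\|w-w^N\|$, and $|n|\leq|w|$. Therefore
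\begin{equation}\label{diff}
\sum_{i\geq0}\|K_i-K_i^N\|^2+\|\Gamma-\Gamma^N\|^2
\leq C\int_\T\Bigl(|w-w^N|^2+w^2\sum_{i\geq1}|s_i-s_i^N|^2\Bigr)\,d\mu.
\end{equation}
Let $\eps_N=N^{3/2-q}$. Since $\sum_{k>N}c_k^2\leq CN^{1-2q}$, the Burkholder and Gronwall inequalities
give $X_t(x)-X^N_t(x)=O(\eps_N/N)$. Hence
\begin{equation*}
\sum_{i\geq1}|s_i-s^N_i|^2\leq\sum_{k>N}k^{2-2q}+|X_t-X_t^N|^2\sum_{k\leq N}k^{4-2q}=O(\eps_N^2).
\end{equation*}
As $X_t'(x)=O(1)$, the same inequalities give $X_t'(x)-(X_t^N)'(x)=O(\eps_N)$. By Minkowski's inequality
and $\int dx/\rho<\infty$, the right hand side of \eqref{diff} is $O(\eps_N^2)$. Subtract the equations
\eqref{K} for $f$ and $f^N$, and use $\|f^N_t\|=\|v\|$. The Burkholder and Gronwall inequalities yield
the moment bound. Taking $p$ large, the Borel--Cantelli lemma gives the last assertion.
\end{proof}

\section{Appendix}\label{sect6}

\begin{proof}[Proof of Lemma \ref{reg}]
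For $x\neq y$ in $M$, let $\zeta_t=X_t(x)-X_t(y)$. By the Lipschitz bounds and It\^o's formula, until
$\zeta$ vanishes, $\log|\zeta_t|$ is an It\^o process with bounded drift and bounded rate of quadratic
variation. So $\zeta$ never vanishes, and uniformly in $x,y$,
\begin{equation*}
R(x,y):=\sup_{t\leq T}\max\Bigl(\frac{|\zeta_t|}{|x-y|},\frac{|x-y|}{|\zeta_t|}\Bigr)=O(1).
\end{equation*}
Let $b=d+1$ and $k_\eps(z)=(1+|z|^2/\eps^2)^{-b}$, so that $|Dk_\eps|\leq b\,k_\eps/\eps$. For Borel maps
$F,F':M\ra M$, define the smooth map
\begin{equation*}
\Theta(z)=\frac{\int_MF(y)\,k_\eps(z-F'(y))\,dy}{\int_Mk_\eps(z-F'(y))\,dy},\qquad z\in\R^m.
\end{equation*}
Differentiating the quotient, we find that for any $c\in\R^m$,
\begin{equation}\label{theta}
|\Theta(z)-c|+\eps|D\Theta(z)|\leq C\,\frac{\int_M|F(y)-c|\,k_\eps(z-F'(y))\,dy}{\int_Mk_\eps(z-F'(y))\,dy}.
\end{equation}
Let $X^\eps_t$ be $\Theta$ for $(F,F')=(X_t,\id)$, and let $Z_t^\eps$ be $\Theta$ for
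$(F,F')=(\id,X_t)$.

Let $\varpi$ be the probability measure on $M$ proportional to $k_\eps(x-y)\,dy$. Small balls of radius
$r$ in $M$ have volume comparable to $r^d$, and $2b>d+1$. Hence $\int|x-y|\,\varpi(dy)\leq C\eps$. By
\eqref{theta} with $z=x$ and $c=X_t(x)$, the left hand side of \eqref{regX} is at most
$C\eps^{-1}\int R\,|x-y|\,\varpi(dy)$. Next,
\begin{equation*}
R^{-2b}\,k_\eps(x-y)\leq k_\eps(X_t(x)-X_t(y))\leq R^{2b}\,k_\eps(x-y).
\end{equation*}
By \eqref{theta} with $z=X_t(x)$ and $c=x$, and by Jensen's inequality for the denominator, the left hand
side of \eqref{regZ} is at most
\begin{equation*}
C\eps^{-1}\int R^{2b}\,|x-y|\,\varpi(dy)\cdot\int R^{2b}\,\varpi(dy).
\end{equation*}
Both bounds are $O(1)$, by the inequalities of Minkowski and H\"older.
\end{proof}

It remains to prove the approximation used in Theorem \ref{onto}. We return to the notation of Section
\ref{sect4}. The operators
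\begin{equation*}
W_{s,t}=\exp(\Pi_t\Pi_s-\Pi_s\Pi_t)
\end{equation*}
are unitary on $H$. For $t_j=j2^{-k}$, put $\V^k_{t_j}=W_{t_{j-1},t_j}\cdots W_{t_0,t_1}$. Below,
brackets of operators are commutators.

\begin{proposition}\label{scheme}
Assume {\rm(H)}, normalized as in Section \ref{sect2}. There is $\eta>0$ such that, in operator norm,
\begin{equation*}
\max_{t_j\leq T}\|\U_{t_j}-\V^k_{t_j}\|=O(2^{-k\eta}).
\end{equation*}
Almost surely, $t\mapsto\U_t$ is norm continuous and $\U_t$ is unitary for all $t$.
\end{proposition}

\begin{proof}
We may take $T$ to be an integer. Put $\Delta=2^{-k}$.

\vskip 1mm
{\it Step 1: local expansions.} Here $S_i=Da_i(t,X_t)$, and \eqref{JG} is defined for every $x\in M$.
Let $\Xi_t(x)=(G_t(x),Q(X_t(x)))$. The Burkholder and Gronwall inequalities give
\begin{equation*}
(\Xi_t-\Xi_s)(x)=O(|t-s|^{1/2}),\qquad(\Xi_t-\Xi_s)(x)-(\Xi_t-\Xi_s)(y)=O(|t-s|^{1/2}|x-y|^\delta),
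\end{equation*}
and the same bounds for $J$. By Kolmogorov's criterion, with $\gamma=\delta/2$,
\begin{equation*}
\|\Xi_t-\Xi_s\|_{C^\gamma}=O(|t-s|^{1/2}),\qquad\sup_{t\leq T}(\|G_t\|_\infty+\|G_t^{-1}\|_\infty)=O(1).
\end{equation*}
Thus $G_t$ is a bounded invertible operator on $H$. By Theorem \ref{tangent}, $P_t=\mathsf p(G_t)$, where
\begin{equation*}
\mathsf p(G)=GP_0\,(P_0G^*GP_0+P_0^\perp)^{-1}P_0G^*.
\end{equation*}
The first two derivatives of $\mathsf p$ are bounded by polynomials in $\|G\|$ and $\|G^{-1}\|$. We use
Taylor's formula when $\|G_t-G_s\|\leq1/(2\|G_s^{-1}\|)$, and the bound $\|\mathsf p\|\leq1$ otherwise.
With \eqref{PiP}, this gives in operator norm
\begin{equation}\label{taylor}
\Pi_t-\Pi_s=\D_s(\Xi_t-\Xi_s)+O(t-s)=O((t-s)^{1/2}).
\end{equation}
Here $\D_s$ is a linear map of norm $O(1)$, from pairs of continuous matrix fields on $M$ to bounded
operators on $H$.

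If $a=\Pi_t-\Pi_s$, then $a=\Pi_sa+a\Pi_s+a^2$. So the diagonal blocks of $a$ relative to $\Pi_s$ are
$O(t-s)$. For off-diagonal operators $a,b$ we have $[b,\Pi_s][a,\Pi_s]=-ba$. Expanding the exponential,
\begin{equation}\label{W1}
W_{s,t}=I+[a,\Pi_s]-\tfrac12a^2+O((t-s)^{3/2}).
\end{equation}
Now let $s<u<t$, $a=\Pi_u-\Pi_s$ and $b=\Pi_t-\Pi_u$. Since $[b,\Pi_u]=[b,\Pi_s]+[b,a]$, three
applications of \eqref{W1} give
\begin{equation}\label{W2}
W_{u,t}W_{s,u}-W_{s,t}=\tfrac12[b,a]+O((t-s)^{3/2}).
\end{equation}

{\it Step 2: strong convergence.} Let $\|h\|=1$ and $f_t=\U_th$. For $(s,t)=(t_j,t_{j+1})$, put
$e_j=f_t-W_{s,t}f_s$ and $a=\Pi_t-\Pi_s$. By \eqref{K} and \eqref{W1},
\begin{equation*}
e_j=\sum_{i\geq0}\int_s^t\bigl([\Lambda_i(r),\Pi_r]f_r-[\Lambda_i(r),\Pi_s]f_s\bigr)\,dB^i_r
+\frac12\Bigl(a^2f_s-\int_s^t\Gamma(r)f_r\,dr\Bigr)+O(\Delta^{3/2}).
\end{equation*}
By \eqref{taylor} and $f_r-f_s=O(\Delta^{1/2})$, the integrands of the first term are $O(\Delta^{1/2})$
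in $\ell^2(H)$. Hence $e_j=O(\Delta)$. For $g\in H$, the It\^o isometry gives
\begin{equation*}
\Bigl|\E\Bigl(\<ag,af_s\>-\int_s^t\<g,\Gamma(r)f_s\>\,dr\,\Big|\,\F_s\Bigr)\Bigr|\leq C\Delta^{3/2}\|g\|.
\end{equation*}
Therefore $\E(e_j|\F_s)=O(\Delta^{3/2})$. The error $E_j=f_{t_j}-\V^k_{t_j}h$ is $\F_s$-measurable, has
norm at most $2$, and satisfies $E_{j+1}=W_{s,t}E_j+e_j$. Since $W_{s,t}$ is unitary,
\begin{equation*}
\E\|E_{j+1}\|^2-\E\|E_j\|^2=\E\bigl(2\<E_j,e_j\>+2\<(W_{s,t}-I)E_j,e_j\>+\|e_j\|^2\bigr)\leq C\Delta^{3/2}.
\end{equation*}
So $\V^k_th\ra\U_th$ in $L^2(\Omega;H)$ for every dyadic $t$.

\vskip 1mm
{\it Step 3: convergence in norm.} Let $u_l$ be the midpoint of $[t_l,t_{l+1}]$. By telescoping,
\begin{equation}\label{tel}
(\V^{k+1}_{t_j})^*\V^k_{t_j}-I
=\sum_{l<j}(\V^{k+1}_{t_{l+1}})^*\bigl(W_{t_l,t_{l+1}}-W_{u_l,t_{l+1}}W_{t_l,u_l}\bigr)\V^k_{t_l}.
\end{equation}
Each term is $O(\Delta)$, so we need some cancellation. Split the indices into consecutive blocks of
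length $n=\lfloor\Delta^{-1/4}\rfloor$, and consider a block starting at time $s$. Within it, the unitary
factors in \eqref{tel} differ from their values at $s$ by $O(n\Delta^{1/2})$. Put
$\alpha_l=\Xi_{u_l}-\Xi_{t_l}$ and $\beta_l=\Xi_{t_{l+1}}-\Xi_{u_l}$. By \eqref{taylor}, the
corresponding increments of $\Pi$ are $\D_s\alpha_l+O(n\Delta)$ and $\D_s\beta_l+O(n\Delta)$. By
\eqref{W2}, the contribution of the block has norm at most
\begin{equation}\label{block}
\frac12\Bigl\|\sum_l[\D_s\beta_l,\D_s\alpha_l]\Bigr\|+O(n^2\Delta^{3/2}).
\end{equation}

Let $r=n^{-1/(8d)}$. Choose a continuous partition of unity $(\psi_\lambda)$ on $M$, with at most
$Cr^{-d}$ elements, subordinate to balls $B(x_\lambda,r)$. Replace $\alpha_l$ by
$\sum_\lambda\alpha_l(x_\lambda)\psi_\lambda$, and likewise $\beta_l$. This changes the sum in
\eqref{block} by $O(n\Delta r^\gamma)$. The new sum consists of at most $Cr^{-2d}=Cn^{1/4}$ terms. Each
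is an operator of norm $O(1)$ multiplied by a scalar $\sum_l\bar\beta_l\bar\alpha_l$, where
$\bar\alpha_l$ and $\bar\beta_l$ are fixed coordinates of $\alpha_l(x_\lambda)$ and
$\beta_l(x_{\lambda'})$. The variable $\bar\alpha_l$ is $\F_{u_l}$-measurable, and $\bar\beta_l$ is a
martingale increment over $[u_l,t_{l+1}]$ up to $O(\Delta)$. By the Burkholder inequality,
\begin{equation*}
\sum_l\bar\beta_l\bar\alpha_l=O(n^{1/2}\Delta+n\Delta^{3/2})=O(n^{1/2}\Delta).
\end{equation*}
Hence \eqref{block} is
\begin{equation*}
O\bigl(n\Delta\,(r^\gamma+n^{-1/4}+n\Delta^{1/2})\bigr)=O(n\Delta\cdot\Delta^\eta),\qquad\eta=\frac{\gamma}{32d}.
\end{equation*}
There are at most $T/(n\Delta)$ complete blocks. An incomplete block contributes $O(n\Delta)$. The
maximum of $T/\Delta$ quantities, each $O(\theta)$, is $O(\theta\Delta^{-1/4})$. We conclude that
\begin{equation*}
\max_{t_j\leq T}\|\V^{k+1}_{t_j}-\V^k_{t_j}\|=O(2^{-k\eta}).
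\end{equation*}

This bound is summable in $k$. So almost surely $\V^k_t$ converges in norm, for every dyadic $t$, to a
unitary operator, which equals $\U_t$ by Step 2. The stated estimate follows. Together with
$\max_j\|W_{t_j,t_{j+1}}-I\|=O(\Delta^{1/4})$, it gives
$\max_j\|\U_{t_{j+1}}-\U_{t_j}\|=O(2^{-k\eta})$. By chaining, $\U$ is almost surely uniformly continuous
in norm on the dyadic points of $[0,T]$. Being strongly continuous, it coincides with its norm continuous
extension. Thus each $\U_t$ is a norm limit of unitary operators, and is unitary.
\end{proof}

\end{document}
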